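\documentclass[english,notitlepage]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thmI}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{definition}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{remI}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\En}{\mathcal E}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\U}{\mathrm U}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\eklm}[1]{\left\langle#1\right\rangle}

\begin{document}
\title{Uniform spectral gaps for unitary twists\\ of congruence graphs and modular curves}
\author{Claude}
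\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.}\quad For a finite index subgroup of $\SL_2(\Z)$ and a Riemann integrable unitary cocycle over its action on the two-torus, we study the twisted Laplacians on the Schreier graphs formed by the points of order $n$. We show that their smallest eigenvalues stay away from zero as $n\to\infty$, provided that an associated cocycle over the space of parallelograms has no invariant vector. In rank one, this condition excludes exactly the cocycles that are cohomologous to constant multiples of characters of the torus. As an application, we obtain an eigenvalue bound of Selberg type, uniform in the level, for $\Gamma_1(n)$ twisted by any fixed non-zero real power of the multiplier of a Siegel unit. The proofs use Fourier analysis and estimates for random walks on $\Z^2$.

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

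Let $S\subset\SL_2(\Z)$ be a finite set that generates a subgroup $\Gamma$ of finite index, and let $\T:=\R^2/\Z^2$. The group $\Gamma$ preserves the set $\T[n]$ of $n$-torsion points and the subset $\T[n]^\ast$ of points of exact order $n$. The Schreier graphs of its orbits in these sets form a family of expanders. For $\Gamma=\SL_2(\Z)$, this is the combinatorial form of Selberg's bound $\lambda_1\geq 3/16$ for the modular curves $\Gamma_1(n)\backslash\mathbb H$ \cite{Sel65}.

Such a bound cannot survive arbitrary unitary twists, since a character close to the trivial one produces a small eigenvalue. One is therefore led to ask which natural families of twists do retain a uniform gap. The simplest way to define a twist on all levels at once is to fix it on the torus and restrict it to the rational points. The usual proofs of expansion do not apply to these twists. They rest on Kloosterman sums or on the finite groups $\SL_2(\Z/n\Z)$, whereas the twisted operators in general generate an infinite group.

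In this article we prove a uniform gap for such twists under one condition, which does not involve $n$. We call a family $c=(c_s)_{s\in S}$ of Borel maps $c_s:\T\to\U(r)$ a \emph{twist of rank $r$}.\footnote{The $c_s$ need not respect the relations of $\Gamma$. Every unitary cocycle over the action of $\Gamma$ is an example.} If $X$ is a finite orbit or the whole torus, equipped with its uniform probability measure, we put
\[
\gap(c,X):=\inf\Big\{\frac1{4|S|}\sum_{s\in S}\int_X|f(sy)-c_s(y)f(y)|^2\,dy\;:\;f\in L^2(X,\C^r),\ \norm f=1\Big\}.
\]
For a finite orbit, this is the smallest eigenvalue of the connection Laplacian with edge weights $c_s(y)$. No orthogonality condition is imposed on $f$.

One might expect that $\gap(c,\T)>0$ implies a uniform gap on the finite orbits. This is false, see Appendix~\ref{app:example}. We use instead the twist of rank $r^4$
\[
\square c_s(z,z',u):=c_s(z)\otimes\overline{c_s(z+u)}\otimes\overline{c_s(z')}\otimes c_s(z'+u)
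\]
over the space $\T^3$ of parallelograms, on which $\Gamma$ acts diagonally. We say that $c$ is \emph{nonlinear} if there is no non-zero $\Phi\in L^2(\T^3,\C^{r^4})$ with $\Phi\circ s=\square c_s\,\Phi$ for all $s\in S$. Our main result is

\begin{thmI}\label{thm:main}
Let $c$ be a nonlinear twist with Riemann integrable matrix entries. Then there are $\varepsilon>0$ and $n_0$ such that
\[
\gap(c,O)\geq\varepsilon\qquad\text{for all }n\geq n_0\text{ and all }\Gamma\text{-orbits }O\subset\T[n]^\ast.
\]
\end{thmI}

\begin{remI}
Write $e(x):=e^{2\pi ix}$. By Proposition~\ref{prop:rankone}, a twist of rank one is nonlinear unless it is measurably cohomologous to a twist $\rho_s\,e(\xi_s\cdot y)$ with $\rho_s\in\U(1)$ and $\xi_s\in\Z^2$. Up to the constants $\rho_s$, such a twist defines on $\T[n]$ a representation of a subgroup of $\SL_2(\Z/n\Z)\ltimes(\Z/n\Z)^2$. In rank one, the theorem thus leaves out only twists of congruence type.
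\end{remI}

Our application concerns the Siegel units
\[
g_n(\tau):=q^{1/12}\prod_{j\geq1}\big(1-q^je(1/n)\big)\big(1-q^je(-1/n)\big),\qquad q=e(\tau),\quad n\geq2.
\]
The formula $2\pi i\,\Phi_n(\gamma)=\log g_n(\gamma\tau)-\log g_n(\tau)$ defines a Dedekind-Rademacher homomorphism $\Phi_n:\Gamma_1(n)\to\mathbb Q$. For $t\in\R$, let $\lambda_0(n,t)$ be the bottom of the spectrum of the hyperbolic Laplacian on the functions that satisfy $h(\gamma\tau)=e(t\Phi_n(\gamma))h(\tau)$ for $\gamma\in\Gamma_1(n)$ and are square integrable modulo $\Gamma_1(n)$. For irrational $t$, the character $e(t\Phi_n)$ has infinite order.

\begin{thmI}\label{thm:siegel}
For every compact set $I\subset\R\setminus\{0\}$ there are $\varepsilon>0$ and $n_0$ such that $\lambda_0(n,t)\geq\varepsilon$ for all $n\geq n_0$ and $t\in I$.
\end{thmI}

Both results come from a quantitative statement, in which the twist may vary with the level.

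\begin{thmI}\label{thm:quant}
For every $\sigma\in(0,1]$ there are $\varepsilon,\kappa>0$ and $n_0$, depending only on $S$ and $\sigma$, with the following property. Let $n\geq n_0$, and let $c$ be a twist whose rank and Lipschitz constants are at most $n^\kappa$. If $\gap(\square c,\T^3)\geq\sigma$, then $\gap(c,O)\geq\varepsilon$ for every $\Gamma$-orbit $O\subset\T[n]^\ast$.
\end{thmI}

\begin{remI}
The level is an arbitrary integer in all three theorems. The constants $\varepsilon$ are small, and we prove nothing comparable to Selberg's numerical value. We do not treat subgroups of infinite index, and for $r\geq2$ we do not classify the twists that fail to be nonlinear.
\end{remI}

We now describe the closest earlier work. Without a twist, expansion for all Zariski dense subgroups is due to Bourgain and Gamburd \cite{BG08} for prime moduli and to Bourgain and Varj\'u \cite{BV12} for all moduli. We use the latter theorem. Lindenstrauss and Varj\'u \cite{LV16} transfer the gap from $\SL_d$ to the affine group over a prime field, which is the setting of the twists $e(\xi_s\cdot y)$. If unit translations are added to the generators, as in the Margulis and Gabber-Galil graphs, one can pass from the torus to the grid by interpolation, see \cite{Lee13}. Our graphs have no such edges.

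Deformations of congruence groups by characters were studied by Phillips and Sarnak \cite{PS91}, and by Risager \cite{Ris11} in connection with Selberg's conjecture. Zargar \cite{Zar22} and Hide \cite{Hid23} obtain almost optimal gaps for random unitary bundles of large rank over a fixed surface. To our knowledge, a bound that is uniform in the level was not available for the twists of Theorems~\ref{thm:main} and~\ref{thm:siegel}.

Several of our tools are familiar from other contexts. The parallelograms are those of Gowers' $U^2$-norm \cite{Gow01} and of Host and Kra \cite{HK05}, and Proposition~\ref{prop:rankone} is an argument of Conze-Lesigne type. The proof of Proposition~\ref{prop:dichotomy} adapts Burger's use of measures on the projective line \cite{Bur91}. For related gaps in the continuous setting, see \cite{CG13,DD25}.

The article is organized as follows. Section~\ref{sec:prelim} fixes the notation and provides a random walk that spreads integer vectors almost as fast as their length permits. Section~\ref{sec:torus} shows that nonlinearity is equivalent to $\gap(\square c,\T^3)>0$ and describes it in rank one.

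Section~\ref{sec:decay} contains the central estimate. There we average over products $\alpha\beta$, where $\norm\beta$ is slightly below $n$ and $\norm\alpha$ is a small power of $n$. Neighboring points of $\T[n]$ stay close under $\beta$, so the cocycle of $\beta$ drops out when we compare them. The Cauchy-Schwarz inequality then leads to group elements that are unipotent modulo $n$. They fall into only $n$ classes, while they carry almost $n^2$ different frequencies. This removes all terms but one, and that term is controlled by $\square c$.

In Section~\ref{sec:gap} we deduce Theorems~\ref{thm:quant} and~\ref{thm:main}. Section~\ref{sec:connection} treats twists that preserve a connection and ends with the proof of Theorem~\ref{thm:siegel}.

\section{Preliminaries}\label{sec:prelim}
This section collects the facts about random walks and untwisted actions that we need later. Vectors carry the Euclidean norm and matrices the operator norm. The notation $A\ll B$ means $A\leq CB$, where $C$ depends only on $S$ unless we say otherwise.

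\subsection{Twists and their representations}
Let $\F$ be the free group on $S$. It acts through $\Gamma$, and we denote a word and its matrix by the same letter. Twists over $\T^m$ and their gaps are defined as for $m=1$, using the diagonal action. A twist extends uniquely to a cocycle of $\F$:
\[
c(s,y)=c_s(y),\qquad c(vw,y)=c(v,wy)\,c(w,y).
\]
\begin{definition}
Let $X$ be $\T^m$ or a finite invariant subset of $\T$, with its uniform probability measure. On $L^2(X,\C^r)$ we define a unitary representation $\pi$ of $\F$, an operator $P$, and a quadratic form $\En_c$ by
\[
(\pi(w)f)(wy):=c(w,y)f(y),\qquad P:=\frac12+\frac1{4|S|}\sum_{s\in S}\big(\pi(s)+\pi(s)^{-1}\big),
\]
\[
\En_c(f):=\eklm{(1-P)f,f}=\frac1{4|S|}\sum_{s\in S}\norm{\pi(s)f-f}^2.
\]
For the trivial twist of rank one we write $\pi_0$, $P_0$, and $\En_0$.
\end{definition}
Then $0\leq P\leq1$ and $\gap(c,X)=1-\norm P$. If $\mu$ is a symmetric, finitely supported probability measure on $\F$, the operator $\pi(\mu):=\sum_w\mu(w)\pi(w)$ is self-adjoint. The triangle inequality along each word gives
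\begin{equation}\label{eq:compare}
\norm f^2-\eklm{\pi(\mu)f,f}=\frac12\sum_w\mu(w)\norm{\pi(w)f-f}^2\leq C_\mu\,\En_c(f),
\end{equation}
where $C_\mu$ is independent of $c$ and $X$.

\subsection{A random walk on integer vectors}
\begin{lem}\label{lem:walk}
For every $\eta\in(0,1)$ there are $R\geq2$ and a symmetric, finitely supported probability measure $\mu$ on $\F$ such that $\norm w\leq R$ on its support and
\begin{equation}\label{eq:schur}
\sum_w\mu(w)\,|w\xi|^{-1}\leq R^{-1+\eta}|\xi|^{-1}\qquad\forall\;\xi\in\R^2\setminus\{0\}.
\end{equation}
If $\beta$ has the law $\mu^{\ast\ell}$ and $\zeta\in\Z^2\setminus\{0\}$, then
\begin{equation}\label{eq:spread}
\sum_{\zeta'\in\Z^2}\Prob(\beta\zeta=\zeta')^2\leq R^{-2(1-\eta)\ell},
\end{equation}
and the same holds with the transpose $\beta^T$ in place of $\beta$.
\end{lem}
\begin{proof}
Let $B_R:=\{g\in\SL_2(\R):\norm g\leq R\}$. This set is invariant under inversion. For large $R$, every primitive vector of length at most $R/3$ is the first column of an integer matrix in $B_R$. Since $\Gamma$ has finite index, it follows that $|\Gamma\cap B_R|\gg R^2$.

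Choose a neighborhood $\mathcal U\subset B_2$ of the identity whose translates $\mathcal U\gamma$, $\gamma\in\Gamma$, are disjoint. For $|\xi|=1$, integration in Cartan coordinates gives
\[
\sum_{\gamma\in\Gamma\cap B_R}|\gamma\xi|^{-1}\ll\int_{B_{2R}}|g\xi|^{-1}dg\ll\int_0^{\log2R}\!\!\int_0^{2\pi}\frac{\sinh(2x)\,d\theta\,dx}{(e^{2x}\cos^2\theta+e^{-2x}\sin^2\theta)^{1/2}}\ll R\log R.
\]
Hence the uniform measure on $\Gamma\cap B_R$ satisfies \eqref{eq:schur} for large $R$. We obtain $\mu$ by lifting it to $\F$ and symmetrizing.

By \eqref{eq:schur} and Schur's test with the weight $|\zeta|^{-1}$, the transition operator of the walk has norm at most $R^{-1+\eta}$ on $\ell^2(\Z^2\setminus\{0\})$. Applying its $\ell$-th power to $\delta_\zeta$ proves \eqref{eq:spread}. Finally, $\beta^T=J\beta^{-1}J^{-1}$, where $J$ is the rotation by $\pi/2$, and $\beta^{-1}$ has the same law as $\beta$.
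\end{proof}

\subsection{The untwisted gap and a perturbation estimate}
We use the following result of Bourgain and Varj\'u \cite[Theorem 1]{BV12}: If a finite symmetric set generates a Zariski dense subgroup of $\SL_d(\Z)$, then the Cayley graphs of the reductions of this subgroup modulo $n$ form a family of expanders as $n$ runs through all positive integers.

\begin{lem}\label{lem:untwisted}
There is $\sigma_0\in(0,1)$, depending only on $S$, such that
\[
\En_0(h)\geq\sigma_0\Big\|h-\int_Xh\Big\|^2\qquad\forall\;h\in L^2(X)
\]
whenever $X$ is a torus $\T^m$ or a $\Gamma$-orbit $O\subset\T[n]^\ast$. In particular, $\Gamma$ acts ergodically on $\T^m$. Moreover, $|O|\gg n^2$.
\end{lem}
\begin{proof}
The Schreier graph of $O$ is a quotient of one of the Cayley graphs above, which settles the finite case. On the non-zero frequencies $(\xi_1,\dots,\xi_m)\in(\Z^2)^m$, a word $w$ acts by $JwJ^{-1}$ in each block. Apply Lemma~\ref{lem:walk} with $\eta=1/2$, and Schur's test with the weight $|\xi_i|^{-1}$, where $\xi_i$ is the first non-zero block. We find that $\pi_0(\mu)$ has norm at most $R^{-1/2}$ on functions of mean zero, and \eqref{eq:compare} gives the claim for $\T^m$.

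The set $\T[n]^\ast$ is a single $\SL_2(\Z)$-orbit with at least $6n^2/\pi^2$ elements. The normal core of $\Gamma$ divides it into boundedly many orbits of equal size, so $|O|\gg n^2$.
\end{proof}

\begin{lem}\label{lem:perturb}
Let $X$ be as in Lemma~\ref{lem:untwisted}. Every $f\in L^2(X,\C^r)$ satisfies
\begin{equation}\label{eq:modulus}
\Big\||f|-\int_X|f|\Big\|^2\leq\sigma_0^{-1}\En_c(f).
\end{equation}
Furthermore, there is $C_0\geq1$, depending only on $S$, such that any two twists of the same rank satisfy
\begin{equation}\label{eq:perturb}
\gap(c',X)^{1/2}\leq C_0\Big(\gap(c,X)^{1/2}+\max_{s\in S}\norm{c_s-c'_s}_{L^2(X)}\Big).
\end{equation}
\end{lem}
\begin{proof}
Unitarity gives $\En_0(|f|)\leq\En_c(f)$, so \eqref{eq:modulus} follows from Lemma~\ref{lem:untwisted}. If $\norm f=1$, then $\int|f|\leq1$, and \eqref{eq:modulus} yields
\[
\norm{(c_s-c'_s)f}\leq\norm{c_s-c'_s}_{L^2(X)}+2\big(\En_c(f)/\sigma_0\big)^{1/2}.
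\]
Insert this into $\norm{f\circ s-c'_sf}\leq\norm{f\circ s-c_sf}+\norm{(c_s-c'_s)f}$ and take the infimum over $f$.
\end{proof}

\section{Twisted representations over tori}\label{sec:torus}
Before turning to rational points, we examine the hypothesis of Theorem~\ref{thm:main}. The twists in this section are only assumed to be Borel.

\subsection{Almost invariant vectors}
\begin{prop}\label{prop:dichotomy}
Let $c$ be a twist over $\T^m$. If $\gap(c,\T^m)=0$, then $\pi$ has a non-zero invariant vector. Consequently, a twist $c$ over $\T$ is nonlinear iff $\gap(\square c,\T^3)>0$.
\end{prop}
\begin{proof}
Take unit vectors $f_j$ with $\En_c(f_j)\to0$, and suppose that there is no non-zero invariant vector. Every weak limit point of the sequence is invariant, so $f_j\to0$ weakly. By \eqref{eq:modulus} we have $|f_j|\to1$ in $L^2$. After changing $f_j$ by $o(1)$ in $L^2$, we may assume that $|f_j|=1$ everywhere.

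For a continuous function $a$ on the unit sphere of $\R^{2m}$, let $A$ be the Fourier multiplier $a(\xi/|\xi|)$, with the value $0$ at $\xi=0$. Since $\hat f_j(0)\to0$, there are a subsequence and a probability measure $\nu$ on the sphere such that $\eklm{Af_j,f_j}\to\int a\,d\nu$ for all $a$.

Fix $s\in S$ and $\delta>0$. Choose a matrix-valued trigonometric polynomial $B$ with $\norm{B-c_s}_{L^2}\leq\delta$. The commutator of $A$ with a character $e(\zeta\cdot y)$ is a shift times a diagonal operator whose entries tend to zero. Thus $[A,B]$ is compact, and $[A,B]f_j\to0$ in norm. Because $|f_j|=1$, both $\norm{(B-c_s)f_j}$ and $\norm{(B^\ast c_s-1)f_j}$ are at most $\delta$. For $|a|\leq1$ we obtain
\begin{align*}
\eklm{A(f_j\circ s),f_j\circ s}&=\eklm{ABf_j,c_sf_j}+O(\delta)+o(1)\\
&=\eklm{Af_j,B^\ast c_sf_j}+O(\delta)+o(1)=\eklm{Af_j,f_j}+O(\delta)+o(1).
\end{align*}
The left hand side equals $\sum_{\xi\neq0}a(s^T\xi/|s^T\xi|)|\hat f_j(\xi)|^2$. As $\delta$ is arbitrary, $\nu$ is invariant under $\Gamma^T$.

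The map sending $(\xi_1,\dots,\xi_m)$ to the line spanned by its first non-zero block is Borel and equivariant. It takes $\nu$ to a $\Gamma^T$-invariant probability measure on the projective line. However, a non-trivial unipotent matrix preserves only the Dirac measure at its fixed line, and $\Gamma^T$ contains two such matrices with different fixed lines. This is a contradiction.
\end{proof}

\subsection{Description of nonlinearity in rank one}
\begin{prop}\label{prop:rankone}
A twist $c$ of rank one fails to be nonlinear iff there are $\rho_s\in\U(1)$, $\xi_s\in\Z^2$, and a measurable map $\psi:\T\to\U(1)$ such that
\[
c_s(y)=\rho_s\,e(\xi_s\cdot y)\,\psi(sy)\overline{\psi(y)}\qquad\text{for all }s\in S\text{ and almost all }y.
\]
\end{prop}
\begin{proof}
If $c$ has this form, then $\square\psi$ is invariant. Conversely, let $\Phi\neq0$ be invariant. All identities below hold almost everywhere, and we repeatedly use ergodicity on $\T^m$.

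We may assume $|\Phi|=1$. The function $\Phi(z,z',u)\Phi(z',z'',u)\overline{\Phi(z,z'',u)}$ on $\T^4$ is $\Gamma$-invariant, hence constant. After multiplying $\Phi$ by a constant, it equals $1$. Fixing a generic $z''$, we get $\Phi(z,z',u)=\varphi(z,u)\overline{\varphi(z',u)}$ with $|\varphi|=1$. The invariance of $\Phi$ now says that
\begin{equation}\label{eq:CL}
\varphi(sz,su)=d_s(u)\,c_s(z)\overline{c_s(z+u)}\,\varphi(z,u)
\end{equation}
for certain functions $d_s$. It follows that $\varphi(z,u)\varphi(z+u,v)\overline{\varphi(z,v)\varphi(z+v,u)}$ is $\Gamma$-invariant, so it equals a constant $\omega$. In other words, the unitary operators $W_uh(z):=\varphi(z,u)h(z+u)$ on $L^2(\T)$ satisfy $W_uW_v=\omega W_vW_u$.

The operator $A:=\int_\T W_u\,du$ has a kernel of modulus one, so it is Hilbert-Schmidt and non-zero. Integrating $W_vW_u^\ast=\omega W_u^\ast W_v$ gives $AA^\ast=\omega A^\ast A$, and taking traces shows $\omega=1$. Thus $A$ is normal and commutes with almost every $W_u$. Let $V$ be the eigenspace of a non-zero eigenvalue of $A$. It is finite-dimensional, and the essential range of $u\mapsto W_u|_V$ consists of commuting matrices. A common eigenvector $\psi$ satisfies
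\[
\varphi(z,u)\psi(z+u)=\chi(u)\psi(z),\qquad|\chi(u)|=1.
\]
Hence $|\psi|$ is constant, and we normalize it to $1$. By \eqref{eq:CL}, the function $c'_s(z):=c_s(z)\psi(z)\overline{\psi(sz)}$ has the property that $c'_s(z)\overline{c'_s(z+u)}$ does not depend on $z$. So $c'_s$ is an eigenfunction of almost every translation, and therefore a multiple of a character.
\end{proof}

\section{Decay of twisted correlations on torsion points}\label{sec:decay}
In this section $\pi$ and $P$ act on $L^2(\T[n],\C^r)$. Implied constants may depend on $S$ and $\sigma$, and $n$ is large in terms of these data. The symbols $\E_x,\E_z,\E_u$ denote averages over $\T[n]$. Our goal is

\begin{prop}\label{prop:decay}
Let $\sigma\in(0,1]$. There are $\eta>0$, a symmetric, finitely supported probability measure $\mu$ on $\F$, and for every large $n$ integers $0\leq k,\ell\ll\log n$ with $\ell$ even, such that the following holds. If $c$ is a twist of rank $r$ with Lipschitz constants at most $\Lambda\geq1$ and $\gap(\square c,\T^3)\geq\sigma$, then
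\[
\big|\eklm{P^k\pi(\mu)^\ell f,g}\big|\ll r^3\Lambda\,n^{-\eta/2}
\]
for all $f,g:\T[n]\to\C^r$ with $|f|,|g|\leq1$ pointwise.
\end{prop}
The proof occupies the rest of the section.

\subsection{Choice of the parameters}
Put $K:=\max(3,\max_{s\in S}\norm s)$, $a:=1/100$, and $\eta:=\sigma a/(20\log K)\leq1/2000$. Take $R$ and $\mu$ from Lemma~\ref{lem:walk}. Let $\ell$ be the largest even integer with $R^\ell\leq n^{1-2\eta}$, and set
\[
k:=\Big\lceil\frac{a\log n}{\log K}\Big\rceil,\qquad L:=\lceil n^{4a}\rceil,\qquad M:=\lceil n^\eta\rceil,\qquad v:=(1/n,0)\in\T[n].
\]
Let $\alpha$ be the $k$-th step of the lazy random walk on $\F$ that defines $P$. Let $\beta$ be independent of $\alpha$, with the law $\mu^{\ast\ell}$. Then $\norm\alpha\ll n^a$, $\norm\beta\leq n^{1-2\eta}$, and
\begin{equation}\label{eq:I}
\mathcal I:=\eklm{P^k\pi(\mu)^\ell f,g}=\E_{\alpha,\beta}\E_x\eklm{c(\alpha,\beta x)\,c(\beta,x)f(x),\,g(\alpha\beta x)}.
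\end{equation}
Writing the cocycle as a product and summing a geometric series, we find
\begin{equation}\label{eq:lip}
\operatorname{Lip}c(\alpha^{-1},\cdot)\ll\Lambda K^k\ll\Lambda n^a,\qquad\operatorname{Lip}c(\beta,\cdot)\ll\Lambda R^\ell\leq\Lambda n^{1-2\eta}.
\end{equation}

Let $\zeta\in\Z^2\setminus\{0\}$. A disc of radius $n|\zeta|$ contains at most $(2|\zeta|+1)^2$ points of each residue class modulo $n$. Therefore \eqref{eq:spread} implies
\begin{equation}\label{eq:modn}
\sum_{\zeta'\in(\Z/n\Z)^2}\Prob(\beta\zeta\equiv\zeta')^2\ll|\zeta|^2\,n^{-2+6\eta},
\end{equation}
and likewise for $\beta^T$. Let $\nu$ be the law of $\beta v$ on $\T[n]$, and call $\beta$ \emph{regular} if $\nu(\beta v)\leq n^{-2+7\eta}$. By \eqref{eq:modn} with $\zeta=(1,0)$,
\begin{equation}\label{eq:regular}
\Prob(\beta\text{ is not regular})\ll n^{-\eta},\qquad\Prob(\beta\text{ is regular},\ \beta v=u)\leq n^{-2+7\eta}\quad\forall\;u\in\T[n].
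\end{equation}
We write $\E'_\beta$ for the expectation with the indicator function of the regular elements inserted.

\subsection{Reduction to a scalar estimate}
For indices $1\leq p,q\leq r$, consider the matrix entry
\[
b^0_\alpha(z):=c(\alpha,\alpha^{-1}z)_{pq}=\overline{c(\alpha^{-1},z)_{qp}},
\]
and let $b_\alpha$ be its Fej\'er mean of degree $L$ in each coordinate. The first absolute moment of the Fej\'er kernel is $O(L^{-1/2})$, so \eqref{eq:lip} gives
\begin{equation}\label{eq:fejer}
|b_\alpha|\leq1,\qquad\sup|b_\alpha-b^0_\alpha|\ll\Lambda n^aL^{-1/2}\leq\Lambda n^{-a}.
\end{equation}

In \eqref{eq:I} we discard the irregular $\beta$, replace $x$ by $x+mv$, and average over $1\leq m\leq M$. By \eqref{eq:lip},
\[
\norm{c(\beta,x+mv)-c(\beta,x)}\ll\Lambda n^{1-2\eta}M/n\ll\Lambda n^{-\eta}.
\]
Up to this error, we may use the matrix $c(\beta,x)$ for all $m$. We expand the inner product into $r^3$ scalar terms, move the entry $c(\beta,x)_{qi}$ out of the average over $m$, and bound it by $1$. Together with \eqref{eq:fejer}, this yields
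\begin{equation}\label{eq:IJ}
|\mathcal I|\ll r^3\big(\max_{p,q,i}\mathcal J+\Lambda n^{-\eta}\big),\qquad\mathcal J:=\E_\alpha\E'_\beta\E_x\Big|\frac1M\sum_{m=1}^Mh_{\alpha,\beta}(x+mv)\Big|,
\end{equation}
where $h_{\alpha,\beta}(x):=f_i(x)\,\overline{g_p(\alpha\beta x)}\,b_\alpha(\alpha\beta x)$. From now on, $p,q,i$ are fixed. The Cauchy-Schwarz inequality and a translation in $x$ give
\begin{equation}\label{eq:vdC}
\mathcal J^2\leq\frac1M+\max_{0<|m|<M}|\mathcal S_m|,\qquad\mathcal S_m:=\E_\alpha\E'_\beta\E_x\,h_{\alpha,\beta}(x)\overline{h_{\alpha,\beta}(x+mv)}.
\end{equation}

\subsection{Elimination of the function $g$}
Fix $0<|m|<M$, and define the functions
\[
F(x):=f_i(x)\overline{f_i(x+mv)},\qquad G(z,u):=g_p(z)\overline{g_p(z+mu)},
\]
which are bounded by $1$. In the variables $z=\alpha\beta x$ and $u=\alpha\beta v$ we have
\[
\mathcal S_m=\sum_{u\in\T[n]}\E_z\,\overline{G(z,u)}A(z,u),\qquad A(z,u):=\E_\alpha\E'_\beta\,\mathbf 1_{\alpha\beta v=u}\,F\big((\alpha\beta)^{-1}z\big)\,b_\alpha(z)\overline{b_\alpha(z+mu)}.
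\]
Hence $|\mathcal S_m|^2\leq n^2\sum_u\E_z|A(z,u)|^2$. To expand the square, let $(\alpha',\beta')$ be an independent copy of $(\alpha,\beta)$, put $B:=b_\alpha\overline{b_{\alpha'}}$, and write
\[
B(z)\overline{B(z+y)}=\sum_{|\xi|_\infty\leq4L}\theta_\xi(y)\,e(\xi\cdot z),\qquad z,y\in\T.
\]
The coefficients $\theta_\xi$ are bounded by $1$. They depend on $\alpha$ and $\alpha'$, but not on $\beta$ or $\beta'$. Returning to the variable $x$, we arrive at
\begin{equation}\label{eq:ST}
|\mathcal S_m|^2\leq\E_{\alpha,\alpha'}\sum_{|\xi|_\infty\leq4L}|T_\xi|,
\end{equation}
where, with $\gamma:=(\alpha'\beta')^{-1}\alpha\beta$,
\[
T_\xi:=n^2\,\E'_\beta\E'_{\beta'}\,\mathbf 1_{\gamma v=v}\;\theta_\xi(m\alpha\beta v)\;\E_x\,F(x)\overline{F(\gamma x)}\,e\big(\beta^T\alpha^T\xi\cdot x\big).
\]

\subsection{The non-zero frequencies}
\begin{lem}\label{lem:nonzero}
For all $\alpha,\alpha'$ and $0<|\xi|_\infty\leq4L$ one has $|T_\xi|\ll n^{-1/2+5a+10\eta}$.
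\end{lem}
\begin{proof}
The condition $\gamma v=v$ means that $\gamma\equiv U_j:=\left(\begin{smallmatrix}1&j\\0&1\end{smallmatrix}\right)$ modulo $n$ for some $j\in\Z/n\Z$. Put $\zeta:=\alpha^T\xi$, so that $0<|\zeta|\ll n^{5a}$. For $\zeta'\in(\Z/n\Z)^2$, let
\[
w(j,\zeta'):=\Prob\big(\beta\text{ and }\beta'\text{ are regular},\ \gamma\equiv U_j,\ \beta^T\zeta\equiv\zeta'\big).
\]
Grouping the terms of $T_\xi$ according to $j$ and $\zeta'$, we get
\[
T_\xi=n^2\sum_j\E_x\,F(x)\overline{F(U_jx)}\sum_{\zeta'}\tilde w(j,\zeta')\,e(\zeta'\cdot x),\qquad|\tilde w|\leq w.
\]
Now use $|F|\leq1$, Parseval's identity on $\T[n]$, and the Cauchy-Schwarz inequality in $j$:
\[
|T_\xi|\leq n^2\sum_j\Big(\sum_{\zeta'}w(j,\zeta')^2\Big)^{1/2}\leq n^{5/2}\Big(\sum_{\zeta'}\Big(\sum_jw(j,\zeta')\Big)^2\Big)^{1/2}.
\]
Once $\beta$ is given, the condition $\gamma v=v$ prescribes $\beta'v$. So \eqref{eq:regular} shows that
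\[
\sum_jw(j,\zeta')\leq n^{-2+7\eta}\,\Prob(\beta^T\zeta\equiv\zeta').
\]
With \eqref{eq:modn} we conclude that $|T_\xi|\ll n^{5/2}\cdot n^{-2+7\eta}\cdot n^{5a}\,n^{-1+3\eta}$.
\end{proof}

\subsection{The zero frequency}
The assumption on $\square c$ enters only in the following
\begin{lem}\label{lem:zero}
One has $\E_{\alpha,\alpha'}|T_0|\ll\Lambda n^{-6\eta}$.
\end{lem}
\begin{proof}
Sum over the common value $u=\alpha\beta v=\alpha'\beta'v$, and apply \eqref{eq:regular} to both $\beta$ and $\beta'$. This gives $|T_0|\leq n^{14\eta}\,\E_u|\theta_0(mu)|$.

The function $\theta_0(y)=\int_\T B(z)\overline{B(z+y)}\,dz$ is a trigonometric polynomial of degree at most $2L$. So $u\mapsto|\theta_0(mu)|^2$ has degree at most $4LM<n$, and its average over $\T[n]$ equals its integral. Multiplication by $m$ preserves the Haar measure, hence
\[
\E_u|\theta_0(mu)|^2=\int_\T|\theta_0|^2=\int_{\T^3}\square B=\int_{\T^3}\square b_\alpha\,\overline{\square b_{\alpha'}}.
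\]
Since $\alpha$ and $\alpha'$ are independent and have the same law, the Cauchy-Schwarz inequality yields
\[
\E_{\alpha,\alpha'}|T_0|\leq n^{14\eta}\,\norm{\E_\alpha\square b_\alpha}_{L^2(\T^3)}.
\]
By \eqref{eq:fejer}, we may replace $b_\alpha$ by $b^0_\alpha$ in this norm at the cost of $O(\Lambda n^{-a})$. Let $P_\square$ be the operator $P$ of the twist $\square c$ over $\T^3$, and let $\mathbf e$ be the constant function $e_q\otimes e_q\otimes e_q\otimes e_q$, where $e_q$ is the $q$-th standard basis vector. Then $\E_\alpha\square b^0_\alpha$ is the $(p,p,p,p)$-component of $P_\square^k\mathbf e$. Its norm is at most $(1-\sigma)^k\leq n^{-20\eta}$. As $a\geq20\eta$, the claim follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:decay}]
There are $O(n^{8a})$ frequencies in \eqref{eq:ST}. Lemmas~\ref{lem:nonzero} and~\ref{lem:zero} therefore give
\[
|\mathcal S_m|^2\ll\Lambda n^{-6\eta}+n^{-1/2+13a+10\eta}\ll\Lambda n^{-6\eta}.
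\]
By \eqref{eq:vdC} we get $\mathcal J\ll\Lambda n^{-\eta/2}$, and \eqref{eq:IJ} completes the proof.
\end{proof}

\section{The uniform spectral gap}\label{sec:gap}
\subsection{Lipschitz twists}
Proposition~\ref{prop:decay} concerns bounded functions. It applies to eigenvectors with a small eigenvalue because the untwisted gap makes them almost bounded.

\begin{proof}[Proof of Theorem~\ref{thm:quant}]
Take $\eta,\mu,k,\ell$ from Proposition~\ref{prop:decay} and put $\kappa:=\eta/16$. Constants in this proof depend on $S$ and $\sigma$. Let $0<\varepsilon\leq\min(1/2,1/(2C_\mu))$, and suppose that $\gap(c,O)<\varepsilon$. Then there is a unit vector $f\in L^2(O,\C^r)$ with $Pf=\lambda f$ and $\lambda>1-\varepsilon$.

Pointwise we have $|Pf|\leq P_0|f|$. For $j:=\lceil\sigma_0^{-1}\log n\rceil$, Lemma~\ref{lem:untwisted} and $|O|\leq n^2$ imply
\[
|f|\leq\lambda^{-j}P_0^j|f|\leq\lambda^{-j}\big(1+(1-\sigma_0)^j|O|^{1/2}\big)\leq2(1-\varepsilon)^{-j}.
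\]
Since $\ell$ is even, Jensen's inequality for the spectral measure of $\pi(\mu)$ and \eqref{eq:compare} give
\[
\eklm{P^k\pi(\mu)^\ell f,f}_{L^2(O)}=\lambda^k\eklm{\pi(\mu)^\ell f,f}_{L^2(O)}\geq(1-\varepsilon)^k(1-C_\mu\varepsilon)^\ell.
\]
Extend $f$ by zero to $\T[n]$. This multiplies inner products by $|O|/n^2\gg1$. Applying Proposition~\ref{prop:decay} to $f/\sup|f|$, we find
\[
(1-\varepsilon)^{k+2j}(1-C_\mu\varepsilon)^\ell\ll n^{4\kappa-\eta/2}=n^{-\eta/4}.
\]
The left hand side is at least $n^{-C\varepsilon}$ with $C$ independent of $\varepsilon$, because $j,k,\ell\ll\log n$. If $\varepsilon\leq\eta/(8C)$, this is impossible for large $n$.
\end{proof}

\subsection{Passing to Riemann integrable twists}
The number $\varepsilon$ in Theorem~\ref{thm:quant} does not depend on the Lipschitz constant. This allows us to argue by approximation.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
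By Proposition~\ref{prop:dichotomy}, the number $\sigma:=\gap(\square c,\T^3)/(2C_0)^2$ is positive. Let $\varepsilon_1$ be the gap that Theorem~\ref{thm:quant} provides for $\sigma$.

For each $\delta>0$ there is a Lipschitz twist $c'$ with $\norm{c_s-c'_s}_{L^2(\T)}\leq\delta$ for all $s$. Indeed, we can approximate $c_s$ by a $\U(r)$-valued map that is constant on the squares of a fine grid. As $\U(r)$ is connected, we can then deform this map to the identity matrix in a thin neighborhood of the grid lines.

We have $\norm{\square c_s-\square c'_s}_{L^2(\T^3)}\leq4\delta$. For small $\delta$, \eqref{eq:perturb} thus gives $\gap(\square c',\T^3)\geq\sigma$. Theorem~\ref{thm:quant} now shows that $\gap(c',O)\geq\varepsilon_1$ once $n$ is large in terms of $c'$.

The function $\norm{c_s-c'_s}^2$ is Riemann integrable, so its average over $\T[n]$ is at most $2\delta^2$ for large $n$. Since $|O|\gg n^2$, we get $\norm{c_s-c'_s}_{L^2(O)}\leq C_1\delta$, where $C_1$ depends only on $S$. Another application of \eqref{eq:perturb} yields
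\[
\varepsilon_1^{1/2}\leq C_0\big(\gap(c,O)^{1/2}+C_1\delta\big).
\]
Choosing $\delta\leq\varepsilon_1^{1/2}/(2C_0C_1)$, we obtain the theorem with $\varepsilon=\varepsilon_1/(2C_0)^2$.
\end{proof}

\section{Twists that preserve a connection}\label{sec:connection}
For twists of geometric origin, nonlinearity can be read off from curvature or monodromy. Let $\T^\circ:=\T\setminus\{0\}$.

\subsection{A criterion for nonlinearity}
\begin{prop}\label{prop:connection}
Suppose that the $c_s$ are smooth on $\T^\circ$, and that the maps $(y,x)\mapsto(sy,c_s(y)x)$ preserve a smooth unitary connection $\nabla$ on $\T^\circ\times\C^r$. Assume one of the following.
\begin{enumerate}
\item The rank is one, and the curvature is a non-zero constant multiple of $dy_1\wedge dy_2$.
\item The connection is flat, and its monodromy has no one-dimensional subrepresentation.
\end{enumerate}
Then $c$ is nonlinear, so that Theorem~\ref{thm:main} applies to it.
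\end{prop}
\begin{proof}
Let $Y\subset\T^3$ be the set where none of $z,z+u,z',z'+u$ is zero. Its complement has codimension two. The connection $\nabla$ induces a connection $\nabla^\square$ on $Y\times\C^{r^4}$ that is preserved by $\square c$. Let $\pi$ be the representation of $\square c$, and let $\Phi$ be an invariant vector. We first show that $\Phi$ is parallel, by Mautner's argument.

For $X\in\R^6$, define $\tau_X\Phi(Z)$ by transporting $\Phi(Z+X)$ back to $Z$ along the straight segment. For almost every $Z$ this segment lies in $Y$, so $\tau_X$ is a unitary operator. It tends strongly to the identity as $X\to0$, as one checks on smooth sections with compact support in $Y$. Moreover, $\pi(w)\tau_X\pi(w)^{-1}=\tau_{wX}$, which gives
\[
\norm{\tau_X\Phi-\Phi}=\norm{\tau_{wX}\Phi-\Phi}\qquad\forall\;w\in\F.
\]
Fix a word $w$ with a hyperbolic matrix. It follows that $\tau_X\Phi=\Phi$ for all $X$ in the contracting subspace of $w$ or of $w^{-1}$. These two subspaces span $\R^6$. Hence $\nabla^\square\Phi=0$ in the sense of distributions, and $\Phi$ is a smooth parallel section over $Y$.

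In the first case, let $ib\,dy_1\wedge dy_2$ be the curvature of $\nabla$. The curvature of $\nabla^\square$ takes the value $-ib\neq0$ on $(\partial_{z_1},\partial_{u_2})$ at every point, so $\Phi=0$.

In the second case, fix generic $z'$ and $u$, and let $z$ vary in $\T\setminus\{0,-u\}$. Consider a loop that follows a path from $z$ to a point near $0$, encircles $0$, and returns along the same path. Its holonomy is trivial in the last three tensor factors. Such loops generate the commutator subgroup of $\pi_1(\T^\circ,z)$. Thus $\Phi(z,z',u)\in V\otimes\C^{r^3}$, where $V$ is the fixed space of that subgroup. The space $V$ is a sum of one-dimensional subrepresentations of the monodromy, so it is zero.
\end{proof}

\subsection{Application to Siegel units}
We now take $\Gamma=\SL_2(\Z)$ and $S=\left\{\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right),\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)\right\}$. For $\tau\in\mathbb H$ and $y\in\R^2\setminus\Z^2$, put $z:=y_1-y_2\tau$. The Siegel function
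\[
g(\tau,y):=e^{-\pi iy_2z}\,q^{1/12}\big(e^{\pi iz}-e^{-\pi iz}\big)\prod_{j\geq1}\big(1-q^je(z)\big)\big(1-q^je(-z)\big)
\]
does not vanish. Its classical transformation laws \cite[Chapter 2, \S1]{KL81} read, in our coordinates,
\begin{equation}\label{eq:siegel}
g(\gamma\tau,\gamma y)=\epsilon(\gamma)\,g(\tau,y),\qquad g(\tau,y+m)=\pm e^{\pi i(y_1m_2-y_2m_1)}g(\tau,y).
\end{equation}
Here $\epsilon(\gamma)$ is a twelfth root of unity that depends only on $\gamma\in\Gamma$, and the sign depends only on $m\in\Z^2$. The point $v=(1/n,0)\in\T$ has the stabilizer $\Gamma_1(n)$, and $g(\cdot,v)$ is a constant multiple of $g_n$.

\begin{definition}
For $\gamma\in\Gamma$, $y\in\T^\circ$, and $t\in\R$ we set
\[
\phi(\gamma,y):=\frac1{2\pi}\int_{\gamma^{-1}i}^{i}d_\tau\arg g(\tau,y),\qquad c^t(\gamma,y):=e\big(t\phi(\gamma,y)\big),\qquad c^t(\gamma,0):=1.
\]
\end{definition}
By \eqref{eq:siegel}, the function $\phi$ is well defined and satisfies $\phi(\gamma\gamma',y)=\phi(\gamma,\gamma'y)+\phi(\gamma',y)$. Moreover, $\phi(\gamma,v)=\Phi_n(\gamma)$ for $\gamma\in\Gamma_1(n)$.

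\begin{lem}\label{lem:siegel}
For every compact set $I\subset\R\setminus\{0\}$ there are $\varepsilon>0$ and $n_0$ such that $\gap(c^t,\T[n]^\ast)\geq\varepsilon$ for all $n\geq n_0$ and $t\in I$.
\end{lem}
\begin{proof}
By the second law in \eqref{eq:siegel}, the one-form
\[
\Omega_\tau:=d_y\arg g(\tau,y)+\pi(y_1\,dy_2-y_2\,dy_1)
\]
descends to $\T^\circ$. By the first law, $\gamma^\ast\Omega_i=\Omega_{\gamma^{-1}i}$, and therefore $2\pi\,d_y\phi(\gamma,\cdot)=\Omega_i-\gamma^\ast\Omega_i$. This says that $c^t$ preserves the connection $d+it\Omega_i$, whose curvature is $2\pi it\,dy_1\wedge dy_2$. Proposition~\ref{prop:connection} gives the claim for each fixed $t\neq0$.

For $y\in[-\frac12,\frac12]^2$, the function $g$ is the product of $z$ and a smooth function without zeros. We also have $|\partial_\tau\log z|\leq1/\operatorname{Im}\tau$. Thus $\phi(s,\cdot)$ is bounded, and $|c^t_s-c^{t'}_s|\ll|t-t'|$. Now \eqref{eq:perturb} and the compactness of $I$ give the uniformity in $t$.
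\end{proof}

It remains to pass from the graph to the surface. We do this by the comparison argument of Brooks and Burger \cite{Bro86,Bur88}.

\begin{proof}[Proof of Theorem~\ref{thm:siegel}]
Let $h\neq0$ be smooth, compactly supported modulo $\Gamma_1(n)$, and automorphic with the character $e(t\Phi_n)$. Define $H:\mathbb H\to L^2(\T[n]^\ast)$ by
\[
H(\tau)(\gamma v):=c^t(\gamma,v)\,h(\gamma^{-1}\tau),\qquad\gamma\in\Gamma.
\]
The cocycle identity shows that $H$ is well defined and that $H(\gamma\tau)=\pi(\gamma)H(\tau)$. The Rayleigh quotient of $h$ equals that of $H$ over the standard fundamental domain $\mathcal F$ of the modular group.

Let $f$ be the mean of $H$ over $\mathcal F$. For $s\in S$, the mean of $H$ over the adjacent domain $s\mathcal F$ is $\pi(s)f$. The domains $\mathcal F$ and $\mathcal F\cup s\mathcal F$ are connected, and each consists of a compact Lipschitz region and finitely many cuspidal half-strips. So they satisfy the Neumann Poincar\'e inequality, by Hardy's inequality in the half-strips. Applying it to each component of $H$, we get
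\[
\int_{\mathcal F}\norm{H-f}^2+\sum_{s\in S}\norm{\pi(s)f-f}^2\ll\int_{\mathcal F}\norm{\nabla H}^2
\]
with an absolute constant. By Lemma~\ref{lem:siegel}, the sum on the left is at least $8\varepsilon\norm f^2$. Hence
\[
\int_{\mathcal F}\norm H^2\ll(1+\varepsilon^{-1})\int_{\mathcal F}\norm{\nabla H}^2,
\]
which is the required lower bound for $\lambda_0(n,t)$.
\end{proof}

\appendix
\section{An example for $\Gamma(2)$}\label{app:example}
We show here that the nonlinearity in Theorem~\ref{thm:main} cannot be replaced by the condition $\gap(c,\T)>0$. Let $S$ generate the principal congruence subgroup $\Gamma(2)$, let $\xi:=(1,0)$, and define the smooth cocycle
\[
c(\gamma,y):=e(\xi_\gamma\cdot y),\qquad\xi_\gamma:=\tfrac12(\gamma^T-1)\xi\in\Z^2.
\]
If $f\in L^2(\T)$ is invariant, then $\zeta\mapsto|\hat f(\zeta+\xi/2)|$ is a $\Gamma(2)$-invariant function on $\Z^2-\xi/2$. This set does not contain $0$, so all orbits in it are infinite, and $f=0$. By Proposition~\ref{prop:dichotomy}, $\gap(c,\T)>0$.

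On the other hand, for odd $n$ the function $f(y):=e\big(\frac{n+1}2\,\xi\cdot y\big)$ satisfies
\[
f(\gamma y)=e\big((n+1)\,\xi_\gamma\cdot y\big)f(y)=c(\gamma,y)f(y)\qquad\forall\;y\in\T[n].
\]
Hence $\gap(c,O)=0$ for every orbit $O$ of points of odd order.

\end{document}
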